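\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\T}{{\partial\mathbb{D}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\wlim}{w-lim}

\begin{document}

\title[Varying Verblunsky coefficients]{A short proof of the zero density and
ratio asymptotics for varying Verblunsky coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

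\begin{abstract}
Kozhan and \v{S}tampach found the limiting zero distribution of orthogonal and
paraorthogonal polynomials on the unit circle whose Verblunsky coefficients are
locally constant or locally periodic. We derive their theorems, under the same
hypotheses, from one telescoping product, which comes from multiplying the
Szeg\H{o} recurrence by a left eigenvector of its matrix. A separate short
argument gives their ratio asymptotics on the full domains of convergence.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the monic polynomials $\Phi_{n,N}$ that a family of numbers
$\alpha_{n,N}$ in the open unit disk $\D$ produces through the Szeg\H{o}
recurrence
\[
 \Phi_{n+1,N}(z)=z\Phi_{n,N}(z)-\bar\alpha_{n,N}\Phi_{n,N}^*(z),
 \qquad \Phi_{0,N}=1,
\]
where $P^*(z)=z^n\overline{P(1/\bar z)}$ for a polynomial $P$ of degree $n$.
They are orthogonal polynomials on the unit circle (OPUC). Putting a number
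$\beta\in\T$ in place of the last coefficient gives the paraorthogonal
polynomials (POPUC)
\[
 \Phi^{(\beta)}_{n+1,N}(z)=z\Phi_{n,N}(z)-\bar\beta\,\Phi_{n,N}^*(z).
\]
Kozhan and \v{S}tampach \cite{KS} described both families as $n,N\to\infty$ with
$n/N\to t>0$. The theorems below are theirs, and our contribution is a simpler
way of proving them.

\subsection{Informal summary of main results}

Let $\nu_{n,N}$ and $\nu^{(\beta)}_{n,N}$ be the normalized zero-counting measures
of $\Phi_{n,N}$ and $\Phi^{(\beta)}_{n,N}$. Suppose that
\begin{equation}\label{eq:hyp}
 \lim_{n/N\to s}\alpha_{n,N}=\alpha(s)\quad\text{for a.e. } s\in[0,t].
\end{equation}
The main theorem (Theorem~\ref{thm:popuc}) says that $\nu^{(\beta)}_{n,N}$
converges weakly to
\begin{equation}\label{eq:sigma}
 \sigma_t=\frac1t\int_0^t\nu_{|\alpha(s)|}\dd s,
\end{equation}
where $\nu_a$ is the equilibrium measure of an arc determined by $a$. The same
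holds for $\nu_{n,N}$ when $|\alpha_{n-1,N}|^{1/n}\to1$ (Theorem~\ref{thm:opuc}).

The proof rests on the exact identity
\[
 \Phi_{k+1}^*+c_k\Phi_{k+1}=G_k\,(\Phi_k^*+c_k\Phi_k),
\]
in which $G_k$ and $c_k$ are explicit functions of $z$ and of the single
coefficient $\alpha_k$. Multiplying over $k$ shows that $\log|\Phi_n^*|$ equals
$\sum\log|G_k|$ up to an error $O(1+\sum|c_k-c_{k-1}|)$ for small $z$. Under
\eqref{eq:hyp} the error is $o(n)$, and the sum, divided by $n$, tends to the
potential of $\sigma_t$.

This argument needs no ratio asymptotics, no CMV matrices and no earlier theorem
on the distribution of zeros. It handles POPUC and OPUC together, and it applies
to locally periodic coefficients once the steps are grouped in blocks
(Theorem~\ref{thm:per}). The ratio asymptotics of \cite{KS} are proved
independently (Theorem~\ref{thm:ratio} and Corollary~\ref{cor:ratio}).

\subsection{Relevant literature}

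The closest work is \cite{KS}, which has two proofs of the main theorem. The first
obtains ratio asymptotics from resolvents of reflected CMV matrices and then uses
bounds on ratios of POPUC and Widom's lemma. The second, following Kac, Murdock
and Szeg\H{o} \cite{KMS}, expands traces of block tridiagonal matrices and appeals
to the known zero distribution for constant coefficients. The passage to OPUC is
a further argument with balayage.

The real-line prototype is due to Kuijlaars and Van Assche \cite{KVA}. From them
we take the idea of writing a sum over degrees as an integral and applying
dominated convergence, and also the index shift in Lemma~\ref{lem:contr}. Castillo
and Yakubovich \cite{CY} recently gave an elementary treatment of ratio and zero
limits for varying recurrences. We have seen only an excerpt of that preprint,
dealing with real coefficients, and cannot exclude an overlap in method.

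Our tools are classical. Following the eigenvectors of slowly varying transfer
matrices is standard for coefficients of bounded variation \cite{MNT,GN}. The
factors $1+c_kb_k$ below are frozen-coefficient versions of the denominator in
Khrushchev's formula \cite{Khr01}. The Taylor coefficients of $\log\Phi_n^*$ are
used by Golinskii and Zlato\v{s} \cite{GZ} and, to identify a density of zeros, by
Zaporozhets \cite{Zap}. The use of the product of the zeros to push them to the
circle goes back to Mhaskar and Saff \cite{MS}. For $N$-independent coefficients,
ratio asymptotics are due to Barrios and L\'opez \cite{BL} and Khrushchev
\cite{Khr02}. Section~\ref{sec:ratio} builds on Khrushchev's observation
\cite{Khr01} that $\Phi_n/\Phi_n^*$ obeys the Schur algorithm in reverse.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and records the background.
Section~\ref{sec:popuc} contains the product formula and the zero density of
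POPUC, and Section~\ref{sec:opuc} deduces that of OPUC. Section~\ref{sec:ratio}
treats ratio asymptotics, and Section~\ref{sec:ex} gives an example. The main
theorem depends only on Lemmas~\ref{lem:conv}, \ref{lem:arc} and~\ref{lem:prod}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

A sequence of pairs $(n,N)$ is \emph{admissible} if $n,N\to\infty$ and $n/N\to t$.
The symbol $\lim_{n/N\to t}$ denotes a common limit along all admissible
sequences. In proofs we fix one such sequence and usually drop the index $N$.
The integer part of $x$ is $[x]$.

\subsection{Orthogonal and paraorthogonal polynomials}

Let $\alpha_0,\dots,\alpha_{n-2}\in\D$ and $\alpha_{n-1}\in\cD$, so that $\Phi_n$
is a POPUC when $|\alpha_{n-1}|=1$. In matrix form the recurrence is
\begin{equation}\label{eq:rec}
 \begin{pmatrix}\Phi_{k+1}\\ \Phi_{k+1}^*\end{pmatrix}
 =A(\alpha_k)\begin{pmatrix}\Phi_{k}\\ \Phi_{k}^*\end{pmatrix},
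 \qquad
 A(\gamma)=\begin{pmatrix}z&-\bar\gamma\\ -\gamma z&1\end{pmatrix}.
\end{equation}
The zeros of OPUC lie in $\D$ and those of POPUC lie on $\T$
\cite[Secs.~1.7, 2.2]{S1}. Therefore $\Phi_k^*$ has no zeros in $\D$, and
$b_k=\Phi_k/\Phi_k^*$ satisfies $|b_k|\le1$ there. By \eqref{eq:rec},
\begin{equation}\label{eq:ratios}
 \frac{\Phi_{k+1}^*}{\Phi_k^*}=1-\alpha_kzb_k,\qquad
 \frac{\Phi_{k+1}}{\Phi_k}=z-\frac{\bar\alpha_k}{b_k}.
\end{equation}

\subsection{Potentials}

For a probability measure $\nu$ on $\cD$ and $z\in\D$, put
\begin{equation}\label{eq:V}
 V_\nu(z)=\int\log|1-z\bar\zeta|\dd\nu(\zeta)
 =-\operatorname{Re}\sum_{k\ge1}\frac{z^k}{k}\int\bar\zeta^{\,k}\dd\nu(\zeta).
\end{equation}
If $\nu$ is the zero-counting measure of $\Phi_n$, then
$V_\nu=\frac1n\log|\Phi_n^*|$.

\begin{lem}\label{lem:conv}
Let $\nu_i$ be probability measures on $\cD$ with $\int|\zeta|\dd\nu_i\to1$, and
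let $\sigma$ be a probability measure on $\T$. If $V_{\nu_i}\to V_\sigma$
pointwise near $0$, then $\nu_i\to\sigma$ weakly.
\end{lem}

\begin{proof}
Every weak limit point $\nu$ is carried by $\T$ and satisfies $V_\nu=V_\sigma$
near $0$. By \eqref{eq:V}, it has the Fourier coefficients of $\sigma$.
\end{proof}

\subsection{Constant Verblunsky coefficients}

Let $a\in[0,1]$ and $\rho=\sqrt{1-a^2}$. We denote by $\nu_a$ the image of
$\mathrm d\phi/\pi$ on $[0,\pi]$ under
\begin{equation}\label{eq:theta}
 \phi\mapsto\ee^{\ii\theta},\qquad \theta=2\arccos(\rho\cos\phi).
\end{equation}
It depends continuously on $a$ and is invariant under conjugation. Its support is
the arc $\Gamma_a=\{\ee^{\ii\theta}\mid\sin(\theta/2)\ge a,\ 0\le\theta\le2\pi\}$.
We have $\nu_1=\delta_{-1}$, and for $a<1$ a change of variables gives
\[
 \frac{\mathrm d\nu_a}{\mathrm d\theta}
 =\frac1{2\pi}\,\frac{\sin(\theta/2)}{\sqrt{\sin^2(\theta/2)-a^2}}
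 \quad\text{on }\Gamma_a.
\]
So $\nu_a$ is the equilibrium measure that appears in \cite{KS}.

For $|\gamma|=a$, the eigenvalues of $A(\gamma)$ are the roots of
\begin{equation}\label{eq:char}
 (\lambda-1)(\lambda-z)=a^2z.
\end{equation}
Let $G_a(z)=\frac12\bigl(z+1+\sqrt{(z-1)^2+4a^2z}\,\bigr)$ be the root of larger
modulus. The following facts are classical, and we include the short proof.

\begin{lem}\label{lem:arc}
For $z\notin\Gamma_a$ the two roots have different moduli. In particular,
$G_a(z)$ is analytic in $z\in\D$ and continuous in $a$. Moreover,
$V_{\nu_a}=\log|G_a|$ in $\D$.
\end{lem}

\begin{proof}
Call the roots $G$ and $g$, with $|G|\ge|g|$. Since $G+g=1+z$ and $Gg=\rho^2z$,
for $\theta$ as in \eqref{eq:theta} we have
\[
 (G-g\ee^{2\ii\phi})(G-g\ee^{-2\ii\phi})
 =(1+z)^2-4\rho^2z\cos^2\phi
 =(1-z\ee^{\ii\theta})(1-z\ee^{-\ii\theta}).
\]
If $z\notin\Gamma_a$, the right side is nonzero for every $\phi$, so $|g|<|G|$.
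Taking $\log|\cdot|$ and averaging over $\phi$ gives $2\log|G|=2V_{\nu_a}(z)$.
\end{proof}

\subsection{Periodic Verblunsky coefficients}

For $\alpha_0,\dots,\alpha_{p-1}\in\D$ put
\[
 M=A(\alpha_{p-1})\cdots A(\alpha_0),\qquad
 \Delta(z)=z^{-p/2}\Tr M\prod_{j=0}^{p-1}(1-|\alpha_j|^2)^{-1/2}.
\]
We quote the periodic counterpart of Lemma~\ref{lem:arc} from
\cite[Sec.~11.1]{S2}. The set $\Delta^{-1}([-2,2])$ is a finite union of arcs of
$\T$, and off this set the eigenvalues of $M$ have different moduli. If
$G_\Delta$ is the larger eigenvalue and $\nu_\Delta$ is the equilibrium measure
of the set, then
\begin{equation}\label{eq:Vper}
 V_{\nu_\Delta}=\tfrac1p\log|G_\Delta|\quad\text{in }\D.
\end{equation}
For odd $p$ the sign of $z^{-p/2}$ plays no role. By \eqref{eq:V} and
\eqref{eq:Vper}, $\nu_\Delta$ depends continuously on the $\alpha_j$.

\subsection{Schur and \texorpdfstring{$m$}{m}-functions}

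These are needed only in Section~\ref{sec:ratio}. The $m$-function and the Schur
function of a probability measure $\mu$ on $\T$ are
\[
 m(z)=\int\frac{\mathrm d\mu(\zeta)}{z-\zeta},\qquad
 f(z)=\frac{m(z)}{zm(z)-1}\in\C\cup\{\infty\},\qquad z\notin\supp\mu.
\]
One has $|f|\le1$ in $\D$ and $f(1/\bar z)=1/\overline{f(z)}$. Let $\mu$ have
Verblunsky coefficients $\gamma_0,\gamma_1,\dots$, and let $\tilde f$ be the Schur
function of the measure with coefficients $\gamma_1,\gamma_2,\dots$. Geronimus'
theorem \cite[Sec.~3.1]{S1} states that
\begin{equation}\label{eq:schur}
 f=\frac{\gamma_0+z\tilde f}{1+\bar\gamma_0z\tilde f}.
\end{equation}
To a constant sequence $\gamma\in\T$ we attach $\mu=\delta_{\bar\gamma}$. Then
$f=\tilde f=\gamma$, and \eqref{eq:schur} still holds.

\section{Asymptotic zero density for variable POPUC}\label{sec:popuc}

\begin{thm}[{\cite[Thm.~10]{KS}}]\label{thm:popuc}
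Let $t>0$, let $\alpha:[0,t]\to\cD$ be measurable, and let $\alpha_{n,N}\in\D$
satisfy \eqref{eq:hyp}. Then, for every $\beta\in\T$,
\[
 \wlim_{n/N\to t}\nu^{(\beta)}_{n,N}=\frac1t\int_0^t\nu_{|\alpha(s)|}\dd s.
\]
\end{thm}

\subsection{A telescoping product}

Fix $z$ with $|z|\le1/7$. For $\gamma\in\cD$ define
\[
 c(\gamma)=\frac{\gamma z}{z-G_{|\gamma|}(z)}.
\]
The larger root of \eqref{eq:char} has modulus at least $|1+z|/2\ge3/7$. Hence
$c$ is continuous on $\cD$ and $|c|\le1/2$.

\begin{lem}\label{lem:prod}
Let $\alpha_0,\dots,\alpha_{n-2}\in\D$ and $\alpha_{n-1}\in\cD$. Write
$G_k=G_{|\alpha_k|}(z)$ and $c_k=c(\alpha_k)$. Then
\begin{equation}\label{eq:est}
 \Bigl|\,\log|\Phi_n^*(z)|-\sum_{k=0}^{n-1}\log|G_k|\,\Bigr|
 \le2+2\sum_{k=1}^{n-1}|c_k-c_{k-1}|.
\end{equation}
\end{lem}

\begin{proof}
We have $(c_k,1)A(\alpha_k)=G_k\,(c_k,1)$: the first coordinate is the definition
of $c_k$, and the second is \eqref{eq:char}. Multiplying \eqref{eq:rec} by
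$(c_k,1)$ therefore gives
\[
 \Phi_{k+1}^*\,(1+c_kb_{k+1})=G_k\,\Phi_k^*\,(1+c_kb_k).
\]
Take the product over $k$ and set $c_{-1}=c_n=0$:
\begin{equation}\label{eq:prod}
 \Phi_n^*(z)=\prod_{k=0}^{n-1}G_k\;\prod_{k=0}^{n}\frac{1+c_kb_k}{1+c_{k-1}b_k}.
\end{equation}
For $|b|\le1$, the function $c\mapsto\log|1+cb|$ is $2$-Lipschitz on
$|c|\le1/2$. This yields \eqref{eq:est}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:popuc}}

Apply Lemma~\ref{lem:prod} with $\alpha_k=\alpha_{k,N}$ for $k<n-1$ and
$\alpha_{n-1}=\beta$. For $0<x<1$, the indices $[nx]$ and $[nx]-1$ are eventually
below $n-1$, and their quotients by $N$ tend to $tx$. By \eqref{eq:hyp}, both
$\alpha_{[nx]}$ and $\alpha_{[nx]-1}$ tend to $\alpha(tx)$ for a.e.\ $x$. Bounded
convergence gives
\[
 \frac1n\sum_{k=1}^{n-1}|c_k-c_{k-1}|
 =\int_{1/n}^1\bigl|c(\alpha_{[nx]})-c(\alpha_{[nx]-1})\bigr|\dd x\to0
\]
and, together with Lemma~\ref{lem:arc},
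\[
 \frac1n\sum_{k=0}^{n-1}\log|G_k|
 =\int_0^1\log\bigl|G_{|\alpha_{[nx]}|}(z)\bigr|\dd x
 \to\int_0^1V_{\nu_{|\alpha(tx)|}}(z)\dd x=V_{\sigma_t}(z).
\]
So \eqref{eq:est}, divided by $n$, shows that
\begin{equation}\label{eq:lim}
 V_{\nu^{(\beta)}_{n,N}}(z)\to V_{\sigma_t}(z),\qquad|z|\le1/7.
\end{equation}
The measures $\nu^{(\beta)}_{n,N}$ are carried by $\T$, so Lemma~\ref{lem:conv}
applies. \qed

\begin{rem}\label{rem:general}
Since $c$ is uniformly continuous, the proof works whenever
\[
 \frac1n\sum_{k=1}^{n-1}|\alpha_{k,N}-\alpha_{k-1,N}|\to0
 \quad\text{and}\quad
 \frac1n\sum_{k=0}^{n-1}\delta_{|\alpha_{k,N}|}\to\tau\ \text{ weakly}.
\]
The limit of $\nu^{(\beta)}_{n,N}$ is then $\int\nu_a\dd\tau(a)$.
\end{rem}

\subsection{Asymptotically periodic variable Verblunsky coefficients}

\begin{thm}[{\cite[Thm.~14]{KS}}]\label{thm:per}
Let $t>0$ and $p\in\N$, and let $\alpha_0,\dots,\alpha_{p-1}:[0,t]\to\D$ be
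measurable. Suppose that, for $0\le j<p$,
\[
 \lim_{kp/N\to s}\alpha_{kp+j,N}=\alpha_j(s)\quad\text{for a.e. }s\in[0,t].
\]
Let $\Delta_s$ be the discriminant of $\alpha_0(s),\dots,\alpha_{p-1}(s)$. Then,
for every $\beta\in\T$, the measures $\nu^{(\beta)}_{n,N}$ converge weakly to
$\sigma_t=\frac1t\int_0^t\nu_{\Delta_s}\dd s$ as $n/N\to t$.
\end{thm}

\begin{proof}
For $\gamma\in\cD^{\,p}$ let $M=A(\gamma_{p-1})\cdots A(\gamma_0)$. At $z=0$ the
first column of $M$ vanishes and $M_{22}=1$. By compactness there is
$r\in(0,1)$ such that, for $|z|\le r$, the larger eigenvalue $G$ of $M$ and the
number $c=M_{21}/(G-M_{11})$ are continuous in $\gamma\in\cD^{\,p}$, with
$|G|\ge1/2$ and $|c|\le1/2$. As before, $(c,1)M=G\,(c,1)$.

Fix such a $z$ and put $q=[(n-1)/p]$. Let $G_k$ and $c_k$ belong to the block
$(\alpha_{kp,N},\dots,\alpha_{kp+p-1,N})$. The proof of Lemma~\ref{lem:prod},
with $b_{kp}$ in place of $b_k$, gives
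\[
 \Bigl|\,\log|\Phi_{qp}^*(z)|-\sum_{k=0}^{q-1}\log|G_k|\,\Bigr|
 \le2+2\sum_{k=1}^{q-1}|c_k-c_{k-1}|.
\]
The remaining steps, at most $p$ in number and including the one with $\beta$,
change $\log|\Phi^*|$ by $O(1)$, by \eqref{eq:ratios}. For a.e.\ $x\in(0,1)$ the
blocks numbered $[qx]$ and $[qx]-1$ both tend to $(\alpha_j(tx))_j$. Also
$q/n\to1/p$. Bounded convergence and \eqref{eq:Vper} now give
\[
 V_{\nu^{(\beta)}_{n,N}}(z)\to\frac1p\int_0^1\log|G_{\Delta_{tx}}(z)|\dd x
 =V_{\sigma_t}(z),
\]
and Lemma~\ref{lem:conv} finishes the proof.
\end{proof}

\section{Asymptotic zero density for variable OPUC}\label{sec:opuc}

The balayage $\mathcal P(\nu)$ of a probability measure $\nu$ on $\cD$ is the
probability measure on $\T$ with the same moments $\int\zeta^k\dd\nu$, $k\ge0$.

\begin{thm}[{\cite[Thms.~16, 18 and Rem.~20]{KS}}]\label{thm:opuc}
Assume the hypotheses of Theorem~\ref{thm:popuc} or of Theorem~\ref{thm:per}, and
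let $\sigma_t$ be the corresponding limit. Then
$\wlim_{n/N\to t}\mathcal P(\nu_{n,N})=\sigma_t$. If also
$\lim_{n/N\to t}|\alpha_{n-1,N}|^{1/n}=1$, then
$\wlim_{n/N\to t}\nu_{n,N}=\sigma_t$.
\end{thm}

\begin{proof}
The value of the last coefficient played no role in the proof of \eqref{eq:lim}
or of its periodic version. Hence
$V_{\mathcal P(\nu_{n,N})}=V_{\nu_{n,N}}\to V_{\sigma_t}$ near $0$. Both claims
follow from Lemma~\ref{lem:conv}, because the inequality of arithmetic and
geometric means gives
\[
 1\ge\int|\zeta|\dd\nu_{n,N}(\zeta)\ge|\Phi_{n,N}(0)|^{1/n}
 =|\alpha_{n-1,N}|^{1/n}.\qedhere
\]
\end{proof}

\section{Ratio asymptotics for varying POPUC and OPUC}\label{sec:ratio}

We treat constant and periodic limits together. Let $(\alpha_j)_{j\in\Z}$ be a
$p$-periodic sequence in $\D$, or a constant sequence in $\T$ with $p=1$.
Throughout this section $t>0$ and
\begin{equation}\label{eq:hyp2}
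 \lim_{kp/N\to t}\alpha_{kp+j,N}=\alpha_j\quad\text{for all }j.
\end{equation}
For $\beta\in\T$, let $\Lambda_{\beta,t}\subset\T$ be the set of limits of zeros
of $\Phi^{(\beta)}_{n,N}$ along admissible sequences. It is closed, by a diagonal
argument. Put $\Lambda_t=\bigcap_\beta\Lambda_{\beta,t}$.

Let $\mu_j$ be the measure with Verblunsky coefficients
$-\beta\bar\alpha_{j-1},-\beta\bar\alpha_{j-2},\dots$. Let $m_j$ be its
$m$-function and $\beta f_j$ its Schur function, so that
$m_j=f_j/(zf_j-\bar\beta)$.

\subsection{Convergence near the origin}

\begin{lem}\label{lem:contr}
For $|z|\le1/4$ and $j\in\Z$, we have $\lim_{kp/N\to t}b_{kp+j,N}(z)=f_j(z)$.
\end{lem}

\begin{proof}
Put $T_\gamma(w)=(zw-\bar\gamma)/(1-\gamma zw)$. By \eqref{eq:rec} and
\eqref{eq:schur},
\[
 b_{n+1,N}=T_{\alpha_{n,N}}(b_{n,N}),\qquad f_{j+1}=T_{\alpha_j}(f_j).
\]
For $\gamma,w\in\cD$ we have $|T_\gamma'(w)|\le|z|/(1-|z|)^2<1/2$. Along a fixed
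admissible sequence $(kp,N)$, let $d_j=\limsup|b_{kp+j,N}(z)-f_j(z)|$. Since
$T_\gamma$ is continuous in $\gamma$, \eqref{eq:hyp2} gives $d_{j+1}\le d_j/2$.
But $d_j\le2$ for all $j\in\Z$, so every $d_j$ is zero.
\end{proof}

Consequently $f_j$ does not depend on $\beta$. This holds near $0$ by the lemma,
in $\D$ by analyticity, and outside $\cD$ by reflection. Thus $f_j$ is the Schur
function for $\beta=1$. On $\T\setminus\Lambda_t$, the values of $f_j$ and of the
function $G$ below are understood by continuity.

\subsection{Convergence on the full domains}

\begin{thm}[{\cite[Thms.~5, 7]{KS}}]\label{thm:ratio}
Assume \eqref{eq:hyp2}, and let $n/N\to t$ with $n\equiv j\pmod p$. Then, uniformly
on compact subsets of the indicated sets,
\begin{enumerate}[(i)]
\item $\Phi_{n,N}/\Phi^{(\beta)}_{n+1,N}\to m_j$ on
$\C\setminus\Lambda_{\beta,t}$;
\item $\Phi_{n,N}/\Phi^*_{n,N}\to f_j$ on
$\{z\notin\Lambda_t\mid f_j(z)\ne\infty\}$;
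\item $\Phi^*_{n+1,N}/\Phi^*_{n,N}\to1-\alpha_jzf_j$ on
$\{z\notin\Lambda_t\mid f_j(z)\ne\infty\}$;
\item $\Phi_{n+1,N}/\Phi_{n,N}\to z-\bar\alpha_j/f_j$ on
$\{z\notin\Lambda_t\mid f_j(z)\ne0\}$;
\item $\Phi^{(\beta)}_{n+2,N}/\Phi^{(\beta)}_{n+1,N}\to
1+\beta\bar\alpha_jz+z(z-1+\bar\beta\alpha_j-\beta\bar\alpha_jz)\,m_j$ on
$\C\setminus\Lambda_{\beta,t}$.
\end{enumerate}
\end{thm}

\begin{proof}
\textit{(i)} Put $h_n=\Phi_n/\Phi^{(\beta)}_{n+1}=b_n/(zb_n-\bar\beta)$. The finite
Blaschke product $B=zb_n$ satisfies $\zeta B'(\zeta)/B(\zeta)>0$ on $\T$. So the
poles $\zeta$ of $h_n$ are simple, with positive residues
$B(\zeta)/(\zeta B'(\zeta))$. The residues sum to $1$, as both polynomials are
monic. Thus $h_n$ is the $m$-function of a probability measure $\omega_n$ on the
zeros of $\Phi^{(\beta)}_{n+1}$.

By Lemma~\ref{lem:contr}, $h_n\to m_j$ near $0$. The Taylor coefficients of an
$m$-function determine its measure, so $\omega_n\to\mu_j$ weakly. In particular,
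$\supp\mu_j\subset\Lambda_{\beta,t}$. A compact set $K$ disjoint from
$\Lambda_{\beta,t}$ eventually stays a fixed positive distance from
$\supp\omega_n$. The kernels $1/(z-\zeta)$, $z\in K$, are therefore uniformly
bounded and equicontinuous on these supports, and $h_n\to m_j$ uniformly on $K$.

\textit{(ii)--(iv)} We have $b_n=\bar\beta h_n/(zh_n-1)$ and
$f_j=\bar\beta m_j/(zm_j-1)$. By (i), locally uniformly in
$\C\setminus\Lambda_{\beta,t}$, we get $b_n\to f_j$ where $f_j\ne\infty$ and
$1/b_n\to1/f_j$ where $f_j\ne0$. These open sets cover $\C\setminus\Lambda_t$ as
$\beta$ varies. Now use \eqref{eq:ratios}.

\textit{(v)} Comparing the coefficients of $\Phi_n$ and $\Phi_n^*$ by means of
\eqref{eq:rec} shows that
\[
 \Phi^{(\beta)}_{n+2}=(1+\beta\bar\alpha_{n,N}z)\,\Phi^{(\beta)}_{n+1}
 +z(z-1+\bar\beta\alpha_{n,N}-\beta\bar\alpha_{n,N}z)\,\Phi_n.
\]
Divide by $\Phi^{(\beta)}_{n+1}$ and apply (i).
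\end{proof}

\begin{rem}
The ratio in (v) equals $(h_n/h_{n+1})\,\Phi_{n+1}/\Phi_n$. Unless all $\alpha_j$
vanish, its limit can therefore be written as
$(m_j/m_{j+1})(z-\bar\alpha_j/f_j)$. This expression and its reflection in $\T$
are the two forms in \cite[Thm.~7(v)]{KS}, whose $m^{(j)}_\beta$ is our $m_{-j}$.
The shift $j-1$ printed there should read $j+1$.
\end{rem}

Let $G$ be the larger eigenvalue of $M=A(\alpha_{p-1})\cdots A(\alpha_0)$. Thus
$G=G_{|\alpha_0|}$ for $p=1$, and $G=G_\Delta$ in the periodic case.

\begin{cor}[{\cite[Thm.~5, Cor.~9]{KS}}]\label{cor:ratio}
Assume \eqref{eq:hyp2}. As $n/N\to t$, the ratios
\[
 \frac{\Phi^*_{n+p,N}}{\Phi^*_{n,N}},\qquad
 \frac{\Phi_{n+p,N}}{\Phi_{n,N}},\qquad
 \frac{\Phi^{(\beta)}_{n+p,N}}{\Phi^{(\beta)}_{n,N}}
\]
tend to $G$ locally uniformly on, respectively,
\[
 \{z\notin\Lambda_t\mid\text{all }f_j(z)\ne\infty\},\qquad
 \{z\notin\Lambda_t\mid\text{all }f_j(z)\ne0\},\qquad
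 \C\setminus\Lambda_{\beta,t}.
\]
If $p=1$ and $\alpha_0\ne0$, the first two sets equal $\C\setminus\Lambda_t$.
If $p=1$ and $\alpha_0=0$, the first ratio tends to $1$ uniformly on $\cD$, and
the second tends to $z$ uniformly on $\C\setminus\D$.
\end{cor}

\begin{proof}
In each residue class of $n$, convergence follows by multiplying $p$ consecutive
limits from Theorem~\ref{thm:ratio}. It remains to identify the limits.

In $\D$, the first is $\lambda=\prod_{j=0}^{p-1}(1-\alpha_jzf_j)$. Since
\[
 A(\alpha_j)\begin{pmatrix}f_j\\1\end{pmatrix}
 =(1-\alpha_jzf_j)\begin{pmatrix}f_{j+1}\\1\end{pmatrix},
\]
$\lambda$ is an eigenvalue of $M$. At $z=0$ it equals $1$ and the other
eigenvalue is $0$. So $\lambda=G$ near $0$, and hence in $\D$. The other two
ratios are first ratios multiplied by $b_{n+p}/b_n$ and by
$(zb_{n+p-1}-\bar\beta)/(zb_{n-1}-\bar\beta)$. These factors tend to $1$ at the
points of $\D$ in question.

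The reflection $R(z)\mapsto z^p\overline{R(1/\bar z)}$ exchanges the first two
ratios, together with their domains, and fixes the third. It also fixes $G$,
because $z\overline{A(\gamma)}$, with $A$ evaluated at $1/\bar z$, is $A(\gamma)$
with both rows and columns interchanged. This identifies the limits outside
$\cD$, and continuity does so on $\T$.

Finally, let $p=1$. A zero of $f_0$ in $\D$ would give
$0=T_{\alpha_0}(0)=-\bar\alpha_0$. So for $\alpha_0\ne0$, reflection shows that
$f_0$ omits both $0$ and $\infty$. For $\alpha_0=0$, use \eqref{eq:ratios} with
$|b_n|\le1$ on $\cD$ and $|b_n|\ge1$ on $\C\setminus\D$.
\end{proof}

\section{An example}\label{sec:ex}

The product formula also covers coefficients for which \eqref{eq:hyp} fails at
every $s>0$. Take $\alpha_{k,N}=\sin\sqrt k$, which lies in $\D$ because $\pi^2$
is irrational. Consecutive differences tend to zero, and $\sqrt k$ is
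equidistributed modulo $\pi$. By Remark~\ref{rem:general}, the zeros of the POPUC
have the limiting distribution $\frac2\pi\int_0^{\pi/2}\nu_{\sin\psi}\dd\psi$.
With $\kappa=\sin(\theta/2)$, its density is
\[
 \frac1{\pi^2}\int_0^{\arcsin\kappa}
 \frac{\kappa\dd\psi}{\sqrt{\kappa^2-\sin^2\psi}}
 =\frac{\kappa K(\kappa)}{\pi^2},
\]
where $K$ is the complete elliptic integral of the first kind. The same density
arises in \cite[Sec.~6]{KS} from the profile $|\alpha(s)|=\sin(\pi s/t)$.

\end{document}
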